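# A short proof of Shelah's canonical partition theorem for the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah showed, from an $\omega_1$-Erdős cardinal, that consistently every sequence of finite colourings of the finite subsets of the continuum is canonical on an uncountable set. We give a simpler proof. It uses an ordinary finite support ccc iteration, with no Knaster conditions on quotients and no game. It also gives $\mathrm{MA}_\mu$ for all ccc posets in place of $\mathrm{MA}_{\aleph_1}(\text{Knaster})$.

## 1. The theorem

For distinct $x,y\in 2^m$, where $m\le\omega$, let $x\wedge y$ be their longest common initial segment. Let $\prec$ order $2^{<\omega}$ first by length and then lexicographically. The **type** of an injective tuple $(x_0,\dots,x_{n-1})$ from $2^m$ records which of the relations
$$x_i<_{\rm lex}x_j,\qquad x_i\wedge x_j\prec x_k\wedge x_l$$
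hold. If the tuple is listed lexicographically, the $n-1$ meets of neighbours are distinct, and the meet of any two entries is the shortest of the neighbouring meets between them. So there are at most $n!(n-1)!$ types.

We write $x|m$ for truncation to length $m$, and apply it entrywise to tuples and functions. If $\bar x|m$ is injective, it has the same type as $\bar x$. A function on a finite set of ordinals is regarded as a tuple by listing its domain increasingly.

A **problem** on $\lambda$ is a pair $(d,\sigma)$, where $d:[\lambda]^{<\omega}\to\omega$ has finite range on each $[\lambda]^n$, and $\sigma=(\sigma_n)_{n\ge1}$ is a sequence of positive integers tending to infinity. An injection $F:W\to2^m$, with $W\subseteq\lambda$, is **canonical** if for every $n\ge1$ and every type $\tau$,
$$\bigl|\{d(u):u\in[W]^n,\ F\restriction u\text{ has type }\tau\}\bigr|\le\sigma_n .$$
Note that $F$ is canonical if all its finite restrictions are.

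**Theorem.** *Let $\lambda$ be least with $\lambda\to(\omega_1)^{<\omega}_2$, let $\mu$ be a cardinal with $\aleph_1\le\mu<\lambda$, and let $A$ be a Cohen subset of $\lambda$. In $V[A]$ there is a ccc forcing of size $\lambda$ that forces $2^{\aleph_0}=\lambda$, $\mathrm{MA}_\mu$, and the following.*

1. *For each $n\ge1$, every finite colouring of $[\lambda]^n$ takes at most $n!(n-1)!$ values on $[W]^n$ for some uncountable $W$.*
2. *Every problem on $\lambda$ has a canonical injection $F:W\to2^\omega$ with $|W|=\aleph_1$.*

Clause (1) follows from (2) by taking $\sigma_n=1$ for the given $n$. Its bound is optimal, by the higher-dimensional Sierpiński colouring (see the introduction of [5]).

### Previous results

Shelah proved the consistency of (1) for pairs in [6]. The theorem above, with $\mathrm{MA}_{\aleph_1}(\text{Knaster})$, is the main result of [7], Theorem 3.1. Theorem 3.13 there states the partition relations together with $\mathrm{MA}_\mu$, without clause (2), from an $\omega$-Mahlo cardinal. Its proof is a reference to that of Theorem 3.1.

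The later papers [8, 9] obtain larger sets from weaker hypotheses for colourings of pairs, and [9] announces a continuation for higher exponents. I know of no proof of [7, Theorem 3.1] other than the original.

Our formulation implies Shelah's. His "similarity" of tuples [7, Definitions 2.2 and 2.8] records the lexicographic order, the comparisons between lengths of meets, and further data. The first two already determine the type, so (2) implies his canonization statement. His bound $h(n)$ on the number of surviving colours is at least $n!(n-1)!$.

### What is new

The outer plan is Shelah's: choose the iteration generically, take an indiscernible system of models, build coherent finite systems of conditions, and use a Ramsey theorem for trees. We replace the three hardest parts of his argument.

- **The iteration is arbitrary.** The special iterations of [7, 3.3–3.11] involve closed supports, canonical names, Knaster quotients and amalgams over finite posets. We need only Lemma 2.
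- **There is no game.** Stages E–I of his proof construct a winning strategy and force with partial plays. We collapse cardinals, canonize one continuous family of generic filters, and return to $V$ by a density argument (Lemmas 5–7).
- **The chain condition is one $\Delta$-system argument.** Lemma 8 needs no chain condition beyond the ccc of the preceding iteration. This is why all ccc posets may be used as iterands.

Besides standard forcing, we quote two classical results.

**Silver's theorem** [3, §7]. *The cardinal $\lambda$ is inaccessible, and $\lambda\to(\omega_1)^{<\omega}_\nu$ for all $\nu<\lambda$.*

**Blass's theorem** [1]. *If the lexicographically increasing $n$-tuples from a perfect set $X\subseteq2^\omega$ are coloured continuously with finitely many colours, then on some perfect $Y\subseteq X$ the colour depends only on the type.*

Blass's theorem is a consequence of the Halpern–Läuchli theorem [2], which [7] also quotes. By repeated application, it holds for finitely many colourings of arbitrary injective tuples simultaneously.

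## 2. Three preliminary lemmas

### Blass's theorem in all arities

**Lemma 1.** *Let $c$ colour the injective finite tuples from $2^\omega$, continuously and with finite range in each arity. Let $\sigma_n\ge1$ tend to infinity. There is a continuous injection $\phi:2^\omega\to2^\omega$ such that $c(\phi\bar x)$ takes at most $\sigma_n$ values on the $n$-tuples $\bar x$ of any one type.*

*Proof.* Let $m(n)$ be the largest $m$ with $2^{2^m}-1\le\sigma_n$. Then $m(n)\to\infty$. Call a map $2^\omega\to2^\omega$ an *embedding* if it is injective, preserves types, and does not shorten meets. We choose embeddings $\phi_m$ with $\phi_m(x)|m=x|m$ such that:

$(*)$ if $m(n)=m$, then for injective $n$-tuples $\bar x$, the colour $c(\phi_0\cdots\phi_m\bar x)$ depends only on $\bar x|m$ and the type of $\bar x$.

Let $\Phi=\phi_0\cdots\phi_{m-1}$. By Blass's theorem there is a perfect $Y$ on which each of the finitely many colourings
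$$\bar y\mapsto c\bigl(\Phi(\eta_0{}^\frown y_0),\dots,\Phi(\eta_{n-1}{}^\frown y_{n-1})\bigr)\qquad(m(n)=m,\ \bar\eta\in(2^m)^n)$$
depends only on the type. Choose splitting nodes $w_v$ of $Y$, for $v\in2^{<\omega}$, so that $w_{v^\frown i}\supseteq w_v{}^\frown i$ and $|w_v|$ increases strictly along $\prec$. Put
$$\psi(x)=\bigcup_k w_{x|k}\in Y,\qquad \phi_m(x)=(x|m)^\frown\psi(x).$$
Both maps preserve the lexicographic order. The first sends a meet $v$ to $w_v$. The second sends it to $v$ if $|v|<m$, and to $(v|m)^\frown w_v$ otherwise. So both are embeddings, and $(*)$ holds.

The maps $\phi_m\cdots\phi_{k-1}$ and $\phi_m\cdots\phi_k$ agree in the first $k$ digits. Hence they converge uniformly, as $k\to\infty$, to a continuous map $\theta_m$, with $\theta_m(x)|m=x|m$ and $\theta_m=\phi_m\theta_{m+1}$. Given an injective $\bar x$, take $k>m$ with $\bar x|k$ injective. Then $\theta_k\bar x$, and hence $\theta_m\bar x$, is injective and has the type of $\bar x$.

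Put $\phi=\theta_0$. For $m=m(n)$, applying $(*)$ to $\theta_{m+1}\bar x$ shows that $c(\phi\bar x)$ depends only on $\bar x|m$ and the type of $\bar x$. For a fixed type, the tuple $\bar x|m$ is determined by the set $\{x_i|m:i<n\}$. Indeed, if that set has $j$ elements, then along the lexicographic listing the truncation changes exactly at the $j-1$ neighbouring meets that are $\prec$-least. So there are at most $2^{2^m}-1\le\sigma_n$ colours per type. ∎

### Iterations

We write $q\le p$ when $q$ is stronger. An **iteration** is a finite support iteration of ccc preorders $\dot\le_i$ on the set $\mu$. Every ccc poset of size at most $\mu$ is equivalent to such a preorder, by pulling back along a surjection.

We use conditions whose entries are decided. Thus $P_\ell$ is the set of *all* finite partial functions from $\ell$ to $\mu$, and $q\le p$ means that $\operatorname{dom}p\subseteq\operatorname{dom}q$ and
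$$q\restriction i\Vdash q(i)\mathrel{\dot\le_i}p(i)\quad\text{for all }i\in\operatorname{dom}p .$$
Each $P_\ell$ is ccc. Fix a sufficiently large regular $\chi$.

**Lemma 2.** *Let $P=P_\lambda$ be an iteration.*

- **(a)** *If $p\subseteq q$, then $q\le p$. If a condition $p$ is a union of conditions each extended by $q$, then $q\le p$.*
- **(b)** *If $\operatorname{dom}q\subseteq a$ and $q\le p\restriction a$, then $q\cup p\restriction(\lambda\setminus a)$ extends both $p$ and $q$.*
- **(c)** *Let $N$ be an elementary submodel of $H(\chi)$ containing the iteration, with $\mu\subseteq N$. If $q\le p$, then $q\restriction N\le p\restriction N$.*

*In particular, $P\cap N$ is a complete suborder of $P$.*

*Proof.* Part (a) is immediate from the definition, and (b) follows from (a).

If (c) fails, then for some $i\in N\cap\operatorname{dom}p$, some $r\le q\restriction(N\cap i)$ in $P_i$ forces that $q(i)\mathrel{\dot\le_i}p(i)$ fails. By elementarity we can take $r\in N$. By (b), $r$ is compatible with $q\restriction i$, a contradiction. The last assertion follows from (b) and (c). ∎

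### Indiscernible models

The next lemma gives the system of models used in [7, Stage B]. We prove it by Silver's method of minimal indiscernibles.

**Lemma 3.** *Let $z\in H(\chi)$ and let $E\subseteq\lambda$ be a club. There are a set $B\subseteq E$ of order type $\omega_1$, elementary submodels $N_s$ of $H(\chi)$ for finite $s\subseteq B$, and isomorphisms $\pi_{st}:N_s\to N_t$ for $|s|=|t|$, with the following properties. Write $a_s=N_s\cap\lambda$.*

- **(N1)** *$\mu\cup\{z\}\cup s\subseteq N_s$, and $N_s\cap N_t=N_{s\cap t}$.*
- **(N2)** *$a_s\cap\beta=a_{s\cap\beta}$ for every $\beta\in B$.*
- **(N3)** *$\pi_{st}[s]=t$, $\pi_{ss}=\mathrm{id}$, $\pi_{tv}\pi_{st}=\pi_{sv}$, and $\pi_{st}\restriction N_u=\pi_{u,\pi_{st}[u]}$ for $u\subseteq s$.*

*Proof.* Expand $(H(\chi),\in)$ by a well-order and by constants for $z,E,\lambda$ and the elements of $\mu$. Since $2^\mu<\lambda$, this structure has a set of indiscernibles $I=\{\gamma_\xi:\xi<\omega_1\}\subseteq\lambda$, listed increasingly. Choose $I$ with $\gamma_\omega$ least. Below, tuples are increasing tuples from $I$, and $\tau$ is a Skolem term.

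*(i) If $\bar a<\bar b$ and $\tau(\bar a,\bar b)$ is an ordinal below $\min\bar b$, then its value is the same for all $\bar b>\bar a$.*

By indiscernibility, assume that $\bar a$ is an initial segment of $I$. Cut the rest of $I$ into consecutive tuples $\bar b_\xi$ of the right length, so that $\min\bar b_\omega=\gamma_\omega$. The sequence $\tau(\bar a,\bar b_\xi)$ is constant or strictly monotone. It cannot decrease. If it increased, it would be a sequence of indiscernibles with $\omega$-th term below $\gamma_\omega$. So it is constant. Hence $\tau(\bar a,\bar b)=\tau(\bar a,\bar b')$ whenever $\bar a<\bar b<\bar b'$, and any two tuples can be compared with a later one.

*(ii) $I$ is contained in every definable club $D\subseteq\lambda$.*

Otherwise $I\cap D=\emptyset$, so $\sup(D\cap\gamma)<\gamma$ for $\gamma\in I$. By (i) this supremum is constant, so $I$ lies below $\beta=\min(D\setminus\gamma_0)<\lambda$. The least colouring witnessing $\beta\not\to(\omega_1)^{<\omega}_2$ is definable from $\gamma_0$. Thus $I\setminus\{\gamma_0\}$ is homogeneous for it, a contradiction.

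Now cut $I$ into consecutive blocks of order type $\omega$. Let $B$ consist of the minima of all blocks but the first. By (ii), $B\subseteq E$. Let $N_s$ be the Skolem hull of the first block together with the blocks whose minima lie in $s$. The order isomorphisms between the generating sets induce maps $\pi_{st}$ satisfying (N3).

For (N2), (ii) shows that each $\beta\in B$ is closed under the definable functions $\lambda^n\to\lambda$. So $a_{s\cap\beta}\subseteq a_s\cap\beta$. Conversely, let $\tau(\bar a,\bar b)<\beta$, where $\bar a<\beta\le\bar b$ are generators of $N_s$. By (i) we may move $\bar b$ into the last generating block of $N_{s\cap\beta}$, above $\bar a$, without changing the value.

For (N1), let $x\in N_s\cap N_t$ and $\beta\in s\setminus t$. Write $x=\tau(\bar a,\bar b,\bar c)$ in the generators of $N_s$, with $\bar b$ the part in the block of $\beta$. Since $x$ is also a term in generators outside that block, $\tau(\bar a,\bar b',\bar c)=x$ for any $\bar b'>\bar b$ in the block. By indiscernibility, $\tau(\bar a,\bar b'',\bar c)=x$ whenever $\bar a<\bar b''<\bar b$. Taking $\bar b''$ in the preceding generating block of $N_s$ gives $x\in N_{s\setminus\{\beta\}}$. Repeating this gives $x\in N_{s\cap t}$. ∎

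## 3. Solving one problem

**Proposition 4.** *Let $P=P_\lambda$ be any iteration, let $p^*\in P$, and suppose that $(\dot d,\dot\sigma)$ is forced to be a problem. Let $E\subseteq\lambda$ be a club such that, for each $\delta\in E$, we have $p^*\in P_\delta$ and the names $\dot\sigma$ and $\dot d(u)$, for finite $u\subseteq\delta$, are $P_\delta$-names.*

*Then there are $\delta\in E$ and a $P_\delta$-name $\dot Q$ for a ccc poset of size at most $\aleph_1$ such that some extension of $p^*$ in $P_\delta*\dot Q$ forces that there is a canonical $F:W\to2^\omega$ with $W\in[\delta]^{\aleph_1}$.*

The proof occupies this section. Apply Lemma 3 with $z$ listing the iteration, $p^*$, $\dot\sigma$ and the family of names $\dot d(u)$. Put $\delta=\sup B\in E$ and $P^s=P\cap N_s$.

The poset $P^s$ consists of the conditions with domain contained in $a_s$, and $P^s\subseteq P_\delta$ by (N2). The map $\pi_{st}$ fixes $z$ and the elements of $\mu$. It therefore restricts to an isomorphism $P^s\to P^t$, which acts by moving domains.

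A **labelling** is an injection from a finite $s\subseteq B$ into some $2^m$. We use $f,h$ for labellings with $m<\omega$, and $x,y$ for labellings with $m=\omega$. We say that $h$ **extends** $f$ if $\operatorname{dom}f\subseteq\operatorname{dom}h$ and $f(\beta)\subseteq h(\beta)$ for all $\beta\in\operatorname{dom}f$. If $\operatorname{dom}f=s$ and $|t|=|s|$, the **copy** of $f$ on $t$ is $f\circ\pi_{ts}$. The same terms apply to $x,y$.

### A continuous family of generic filters

Let $\mathbb C$ be the collapse of $2^\lambda$ to $\omega$. It is only an auxiliary forcing and is not part of the final model. The next construction is a fusion in the style of Mycielski [4], using the coherent systems of [7, Stages C–D].

**Lemma 5.** *In any $\mathbb C$-extension, we can assign to each labelling $x:s\to2^\omega$ a filter $g(x)\subseteq P^s$ so that:*

- **(G1)** *$g(x)$ is $V$-generic for $P^s$ and contains $p^*$.*
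- **(G2)** *$g(x\restriction u)\subseteq g(x)$ for $u\subseteq s$, and the copy of $x$ on $t$ is assigned $\pi_{st}[g(x)]$.*
- **(G3)** *If $p\in g(x)$, then $p\in g(y)$ for all $y:s\to2^\omega$ sufficiently close to $x$.*

*Proof.* Let $b_s=a_s\setminus\bigcup_{u\subsetneq s}a_u$. By (N1), $a_s$ is the disjoint union of the sets $b_u$ for $u\subseteq s$.

An *$m$-system* $\rho$ assigns to each labelling $f:s\to2^m$ a condition $\rho(f)$ with domain contained in $b_s$, so that the copy of $f$ on $t$ is assigned $\pi_{st}(\rho(f))$. Put
$$\hat\rho(f)=\bigcup_{u\subseteq s}\rho(f\restriction u)\in P^s .$$
Then $\hat\rho(f)\restriction a_u=\hat\rho(f\restriction u)$, and $\hat\rho$ commutes with copying by (N3).

*Claim. If $q\le\hat\rho(f)$ in $P^s$, there is an $m$-system $\rho'$ with $\hat\rho'(f)=q$ and $\hat\rho'(h)\le\hat\rho(h)$ for all $h$.*

Set $\rho'(f\restriction u)=q\restriction b_u$ for $u\subseteq s$, transfer these values to all copies, and leave the other values unchanged. There is no conflict: since $f$ is injective, distinct restrictions of $f$ are not copies of each other. Clearly $\hat\rho'(f)=q$.

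We check that $\hat\rho'(h)\le\rho(h)$ for every $h$. This is clear if the value at $h$ is unchanged. Otherwise we may assume by copying that $h=f\restriction u$, and Lemma 2(c) gives
$$\hat\rho'(h)=q\restriction a_u\le\hat\rho(f)\restriction a_u=\hat\rho(h)\le\rho(h).$$
Consequently $\hat\rho'(h)\le\hat\rho'(h\restriction v)\le\rho(h\restriction v)$ for all $h$ and all $v\subseteq\operatorname{dom}h$. Lemma 2(a) now proves the claim.

In the extension, enumerate in order type $\omega$ the pairs $(s,D)$ with $D\in V$ dense and open in $P^s$. Start with the $0$-system that assigns $p^*$ to the empty labelling and the empty condition to the others.

At stage $m$, apply the claim finitely many times to obtain an $m$-system $\rho_m$ with $\hat\rho_m(f)\in D$ for each of the first $m$ pairs $(s,D)$ and each labelling $f:s\to2^m$. Begin the next stage with the $(m+1)$-system that assigns to $f$ the condition $\rho_m(f|m)$ if $f|m$ is injective, and the empty condition otherwise.

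For each $x$, the conditions $\hat\rho_m(x|m)$ form a decreasing sequence from the point where $x|m$ becomes injective. Let $g(x)$ be the filter they generate. Then (G1) and (G2) hold by construction. Property (G3) holds because each generator depends only on some $x|m$. ∎

**Lemma 6.** *In Lemma 5 we may also require:*

- **(G4)** *If $m<\omega$ and $x|m$ is injective, some member of $g(x)$ forces, in $P$ over $V$, that $x|m$ is canonical.*

*Proof.* By elementarity and genericity, for $x:s\to2^\omega$ some member of $g(x)$ decides $\dot d(s)$. Call the value $c(x)$. By (G2) it depends only on $x$ as a tuple, and by (G3) it is continuous in $x$.

Likewise, $g(\emptyset)$ decides each $\dot\sigma_n$, say as $\sigma_n$, and decides a bound for $\dot d$ on each $[\lambda]^n$. Since $g(\emptyset)\subseteq g(x)$, the colouring $c$ has finite range in each arity. Since $P^\emptyset$ is a complete suborder of $P$, the filter $g(\emptyset)$ extends to a $V$-generic filter on $P$ in a further extension. So $\sigma_n\to\infty$.

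Take $\phi$ from Lemma 1 and replace $g(x)$ by $g(\phi\circ x)$. This preserves (G1)–(G3). One member of the new filter forces all the finitely many statements $\dot d(u)=c(\phi\circ x\restriction u)$ for $u\subseteq s$, and $\dot\sigma_n=\sigma_n$ for $n\le|s|$. That member witnesses (G4). ∎

### Returning to the ground model

The following lemma is all we retain from the collapse.

**Lemma 7.** *In $V$ there are open sets $D_f\subseteq P^s$, for the labellings $f:s\to2^m$ with $m<\omega$, such that $D_\emptyset=P^\emptyset$ and:*

- **(D1)** *Every member of $D_f$ forces that $f$ is canonical.*
- **(D2)** *$D_f$ contains an extension of $p^*$.*
- **(D3)** *Let $p\in D_f$, and let $f'$ be the copy of $f$ on $t$, where $\pi_{st}$ fixes $s\cap t$ pointwise. Then there are a labelling $h$ on $s\cup t$ extending $f$ and $f'$, and a member of $D_h$ extending $p$ and $\pi_{st}(p)$.*

*Proof.* The requirements are trivial for the empty labelling, so assume $s\neq\emptyset$. Fix a $\mathbb C$-name $\dot g$ for an assignment satisfying (G1)–(G4). Call $p\in P^s$ *$f$-possible* if some condition of $\mathbb C$ forces that $p\in\dot g(x)$ for some $x:s\to2^\omega$ extending $f$. Put
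$$D_f=\{p\in P^s:\text{every extension of }p\text{ in }P^s\text{ is }f\text{-possible}\}.$$
The conditions that either lie in $D_f$ or are not $f$-possible form a dense subset of $P^s$ in $V$. If $x:s\to2^\omega$ extends $f$, every member of $g(x)$ is $f$-possible. So, in any $\mathbb C$-extension,
$$g(x)\cap D_f\ne\emptyset\quad\text{whenever }x:s\to2^\omega\text{ extends }f.\tag{$\dagger$}$$
This gives (D2), since $p^*\in g(x)$.

If (D1) failed for $p\in D_f$, then by elementarity some $p'\le p$ in $P^s$ would force that $f$ is not canonical. But $p'$ is $f$-possible, which contradicts (G4).

For (D3), pass to a $\mathbb C$-extension in which $p\in g(x)$ for some $x:s\to2^\omega$ extending $f$. The copy $x'$ of $x$ on $t$ extends $f'$, agrees with $x$ on $s\cap t$, and has $\pi_{st}(p)\in g(x')$. By (G3), we can perturb its values on $t\setminus s$ so that these three properties persist and $y=x\cup x'$ is injective.

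Choose a finite $k\ge m$ with $h=y|k$ injective. The filter $g(y)$ contains $p$ and $\pi_{st}(p)$ by (G2), and it meets $D_h$ by $(\dagger)$. So some member of $D_h$ extends both conditions. That member and $h$ belong to $V$. ∎

### The poset

For $G$ generic on $P_\delta$, let
$$Q=\{f:D_f\cap G\ne\emptyset\},$$
ordered by extension. It contains the empty labelling and has size at most $\aleph_1$.

**Lemma 8.** *$P_\delta*\dot Q$ is ccc. Hence $\dot Q$ is forced to be ccc.*

*Proof.* By Lemma 2(c) and openness, the pairs $(p,f)$ with $p\restriction a_{\operatorname{dom}f}\in D_f$ are dense. Take such pairs $(p_\xi,f_\xi)$ for $\xi<\omega_1$, and put
$$s_\xi=\operatorname{dom}f_\xi,\qquad q_\xi=p_\xi\restriction a_{s_\xi}\in D_{f_\xi}.$$
Choose a finite $t_\xi\subseteq B$ containing $s_\xi$ such that $\operatorname{dom}p_\xi\cap\bigcup_t a_t\subseteq a_{t_\xi}$.

After thinning out, the $f_\xi$ are copies of one another, and each of the families $(s_\xi)$, $(t_\xi)$ and $(\operatorname{dom}p_\xi)$ is a $\Delta$-system. Let $r$ be the root of $(s_\xi)$, and take $\beta\in B$ above all three roots. Since $B\cap\beta$ is countable, we may discard countably many indices, renumber, and assume that $s_\xi\cap\beta=r$ for all $\xi$.

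For $\xi\ne\zeta$ we have $t_\xi\cap s_\zeta\subseteq\beta\cap s_\zeta=r$. So (N1) and (N2) give
$$p_\xi\restriction a_{s_\xi\cup s_\zeta}=q_\xi,\qquad a_{s_\xi}\cap\beta=a_{s_\xi\cup s_\zeta}\cap\beta=a_r.\tag{$\ddagger$}$$

We now move all the $q_\xi$ to one place. Let $\pi_\xi=\pi_{s_\xi s_0}$. This map fixes $N_r$ pointwise, because $r$ is an initial segment of both $s_\xi$ and $s_0$. Thus $\pi_\xi(q_\xi)\restriction\beta=p_\xi\restriction a_r$, and so
$$(p_\xi\restriction\beta)\cup\pi_\xi(q_\xi)$$
is a condition. Since $P_\delta$ is ccc, two of these conditions, with indices $\xi\ne\zeta$, have a common extension $p'$.

Put $q=p'\restriction a_{s_0}$ and $u=s_\xi\cup s_\zeta$. By Lemma 2(c),
$$\pi_\xi^{-1}(q)\le q_\xi,\qquad \pi_\zeta^{-1}(q)\le q_\zeta .$$
Apply (D3) to $\pi_\xi^{-1}(q)\in D_{f_\xi}$. We obtain a labelling $h$ on $u$ extending $f_\xi$ and $f_\zeta$, and a condition $q^+\in D_h$ extending $\pi_\xi^{-1}(q)$ and $\pi_\zeta^{-1}(q)$. In particular, $q^+$ extends $q_\xi$, $q_\zeta$ and $p'\restriction a_r$.

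Finally, let
$$p''=(p'\restriction\beta)\cup(p_\xi\restriction[\beta,\delta))\cup(p_\zeta\restriction[\beta,\delta)).$$
The three domains are disjoint, and $p''\le p_\xi,p_\zeta$ by Lemma 2(a). By $(\ddagger)$, $p''\restriction a_u$ is the union of $p'\restriction a_r$ and subfunctions of $q_\xi$ and $q_\zeta$. Hence $q^+\le p''\restriction a_u$. Lemma 2(b) gives $p^+\in P_\delta$ extending $p''$ and $q^+$. Then $(p^+,h)$ extends both $(p_\xi,f_\xi)$ and $(p_\zeta,f_\zeta)$. ∎

*End of the proof of Proposition 4.* By (D2), for each $\beta\in B$ there is a condition $(p_\beta,f_\beta)$ with $p_\beta\le p^*$ and $\operatorname{dom}f_\beta=\{\beta\}$. Some condition forces that uncountably many of these lie in the generic filter. Otherwise, by the ccc, a single countable set would be forced to contain all their indices, which is absurd. Such a condition forces $p^*$ into the generic filter, so we may take it below $p^*$.

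Let $G*H$ be a generic filter containing it. Then $W=\bigcup_{f\in H}\operatorname{dom}f$ has size $\aleph_1$. For $\beta\in W$, choose $F(\beta)\in2^\omega$ extending all the values $f(\beta)$ with $f\in H$.

Every finite subset of $W$ lies in the domain of a single $f\in H$. This $f$ is injective, is canonical by (D1), and is extended by $F$. Therefore $F$ is injective and canonical. ∎

## 4. Proof of the theorem

Since $|V_\lambda|=\lambda$, we may regard $A$ as a generic function $\lambda\to V_\lambda$, added by its proper initial segments. This forcing adds no sequences of length less than $\lambda$. It therefore preserves $V_\lambda$ and the inaccessibility of $\lambda$.

A sequence $e$ from $V_\lambda$ of length at most $\lambda$ determines an iteration $P(e)$ of the same length. At stage $i$, use $e(i)$ if it is a $P_i$-name forced to be a ccc preorder on $\mu$, and use the trivial preorder otherwise. Every name for such a preorder is equivalent to one in $V_\lambda$. Our forcing is $P(A)$, which is ccc and has size $\lambda$.

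**Martin's axiom and the continuum.** Genericity of $A$ supplies the usual bookkeeping [10]. Given $j<\lambda$ and a $P_j$-name $\dot R\in V_\lambda$ for a preorder on $\mu$, for cofinally many $i$ the value $A(i)$ names "$\dot R$ if it is ccc, and the trivial preorder otherwise".

Any ccc preorder on $\mu$ in the final model, together with $\mu$ dense sets, appears at a bounded stage and is ccc in all later intermediate models. So $\mathrm{MA}_\mu$ holds. Cohen reals are added cofinally often, and there are $\lambda^{\aleph_0}=\lambda$ nice names for reals. So $2^{\aleph_0}=\lambda$.

**Canonization.** Suppose that, in $V[A]$, some $p^*$ forces $(\dot d,\dot\sigma)$ to be a counterexample to (2). We may assume that every condition forces it to be a problem, and forces $\dot k\in\omega^\omega$ to satisfy $\dot d(u)<\dot k_{|u|}$ for all $u$. Take $\dot\sigma$, $\dot k$ and each $\dot d(u)$ to be nice names. By the ccc, each belongs to $V_\lambda$ and is a name for a proper initial segment of the iteration.

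Choose a Cohen condition $e_0$ that forces all this and decides $p^*$, $\dot\sigma$ and $\dot k$. Take it long enough that these are a condition and names for $P(e_0)$. In $V$, build a continuous strictly increasing chain of Cohen conditions $(e_\xi)_{\xi<\lambda}$ such that $e_{\xi+1}$ decides each name $\dot d(u)$, for finite $u\subseteq\xi$, to be some $P(e_{\xi+1})$-name $\dot d^*(u)$. Let $e=\bigcup_\xi e_\xi\in V$.

The iteration $P(e)$ forces $(\dot d^*,\dot\sigma)$ to be a problem. Indeed, the requirements on $\dot\sigma$ and $\dot k$, and each inequality $\dot d^*(u)<\dot k_{|u|}$, are already forced by initial segments. Apply Proposition 4 in $V$ to $P(e)$ and the club
$$E=\{\delta<\lambda:\delta\text{ is a limit ordinal and }e_\delta\text{ has length }\delta\}.$$
We obtain $\delta\in E$ and $\dot Q$. Extend $e_\delta$ by one entry, a name for a preorder on $\mu$ equivalent to $\dot Q$.

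Let $A'$ be any Cohen generic through this condition. It interprets $\dot d(u)$ as $\dot d^*(u)$ for all finite $u\subseteq\delta$, and the first $\delta+1$ stages of $P(A')$ are equivalent to $P(e_\delta)*\dot Q$. So some extension of $p^*$ forces that $(\dot d,\dot\sigma)$ has a canonical injection with domain of size $\aleph_1$, and the remaining ccc stages preserve this. That contradicts the choice of $e_0$. Hence (2) holds, and with it (1). ∎
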